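\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{vtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newcommand{\id}{{\rm id}}

\begin{document}

\title{On the Frank--Kirchberg theorem for conditional expectations
of finite index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $E$ be a conditional expectation on a C*-algebra $A$ such that
$K \cdot E - \id_A$ is positive. M.~Frank and E.~Kirchberg proved that
$K[K] \cdot E - \id_A$ is then completely positive. We give a short elementary
proof of their theorem. The space of an irreducible representation of $A$ is a
sum of at most $[K]$ cyclic subspaces for $E(A)$, by Schur's lemma, and the
Cauchy--Schwarz inequality for a sum of $[K]$ vectors does the rest. No
biduals, module bases or results of index theory are used. As a supplement,
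the method yields the best constant for every $K$.
\end{abstract}

\medskip \noindent
{\it Primary Classification:} 46L05 \newline
{\it Secondary Classification:} 46L07, 46L08, 46L37.

\bigskip \noindent
Throughout, $A$ is a non-zero C*-algebra, with or without identity, and $B$ is
a C*-subalgebra. A conditional expectation $E: A \to B$ is a projection of
norm one onto $B$. Such a projection is a positive $B$-bimodule map,
\cite[Th.~III.3.4]{Take}. We write $[K]$ for the integer part of $K$.

\smallskip \noindent
M.~Pimsner and S.~Popa \cite{PP} characterized V.~F.~R.~Jones' index
\cite{Jones} as the least number $K$ for which $K \cdot E - \id$ is positive.
The index theory of M.~Baillet, Y.~Denizeau and J.-F.~Havet for general
W*-algebras needs complete positivity instead, \cite[Th.~3.5]{BDH}. So there
are two constants to compare:
\begin{align*}
K(E) &= \inf \{ K : K \cdot E - \id_A \mbox{ is positive} \} \, , \\
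L(E) &= \inf \{ L : L \cdot E - \id_A \mbox{ is completely positive} \} \, .
\end{align*}
In the W*-case S.~Popa's estimate for orthonormal module bases gives
$L(E) \leq K(E)^2$, see \cite[Th.~1.1.6]{Po} and \cite[\S 2.5]{Po2}. The
general result is due to M.~Frank and E.~Kirchberg.

\begin{vtheorem} \label{main} {\rm (\cite[Th.~1]{FK})}
  For a conditional expectation $E: A \to B \subseteq A$ the following are
  equivalent:
  \begin{itemize}
  \item[(i)] $E$ is faithful, and $A$ is complete in the pre-Hilbert
     $B$-module norm $\|a\|_E = \|E(a^*a)\|^{1/2}$.
  \item[(ii)] $K \cdot E - \id_A$ is positive for some $K \geq 1$.
  \item[(iii)] $L \cdot E - \id_A$ is completely positive for some $L \geq 1$.
  \end{itemize}
  If (ii) holds with $K$, then (iii) holds with every $L \geq K[K]$. In
  particular, $K(E) \leq L(E) \leq K(E)[K(E)]$. The case
  $L(E) = K(E)^2 = n^2$ occurs for every natural number $n$.
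\end{vtheorem}

\noindent
The proof in \cite{FK} extends $E$ to the bidual $A^{**}$, shows that the
extension respects the discrete parts of $A^{**}$ and $B^{**}$, constructs a
module basis from minimal projections and partial isometries, and estimates
the index value. Complete positivity is then obtained from
\cite[Th.~3.5]{BDH}. The later work of M.~Izumi \cite{Iz} and of T.~Kajiwara,
C.~Pinzari and Y.~Watatani \cite{KPW} builds on the theorem and refers to
\cite{FK} for its proof.

\smallskip \noindent
None of these steps is needed here. From representation theory we use only
the following textbook facts, cf.~\cite[\S 5.1]{Mu}:
\begin{itemize}
\item[(a)] A positive functional $\psi$ is the vector functional of a cyclic
   vector $\Omega$ in some representation, and $\|\Omega\|^2 = \|\psi\|$
   (GNS construction).
\item[(b)] A non-degenerate representation is an orthogonal sum of cyclic
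   ones.
\item[(c)] Only scalars commute with an irreducible representation (Schur's
   lemma).
\item[(d)] The irreducible representations separate the elements of $A$.
   Hence a matrix over $A$ is positive if its image under each of them is
   positive.
\end{itemize}

\noindent
{\it Plan of the proof:} \newline
The implication (iii)$\Rightarrow$(ii) is trivial. The substance of the
theorem is (ii)$\Rightarrow$(iii). We let $A$ act irreducibly on a Hilbert
space and show in Proposition \ref{count} that $[K]$ vectors suffice to
generate this space under $B$. In Proposition \ref{cp} we apply (ii) to each of
these vectors and add up, which costs the factor $[K]$. The case of equality
is Example \ref{ex}.

\smallskip \noindent
For the equivalence of (i) and (ii) we keep the short argument of \cite{FK}.
Under (ii) we have $\|a\|_E \leq \|a\| \leq K^{1/2} \|a\|_E$, and (i) follows.
Under (i) the open mapping theorem provides $K \geq 1$ with
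$\|x\|^2 \leq K \|x\|_E^2$ on $A$. Given $a \in A$ and $\varepsilon > 0$, form
$h = \varepsilon 1 + E(a^*a)$ in the unitization of $A$ and put
$x = a h^{-1/2} \in A$. Since $h^{-1/2} \in B + \mathbb{C}1$, we get
$E(x^*x) = h^{-1/2} E(a^*a) h^{-1/2} \leq 1$. Therefore $x^*x \leq K1$, that
is, $a^*a \leq K h$. Letting $\varepsilon \to 0$ proves (ii).
$\: \bullet$

\medskip \noindent
Section one completes the proof of Theorem \ref{main}. Section two, on which
that proof does not depend, determines the best constant for non-integral $K$.


\section{The irreducible case}

\noindent
When $A$ is represented on a Hilbert space, we write $a\xi$ for the action and
$(\cdot,\cdot)$ for the inner product. In every representation, condition (ii)
gives
\begin{equation} \label{pp}
  \|a\xi\|^2 \leq K \, (E(a^*a)\xi,\xi)
\end{equation}
for all $a \in A$ and all vectors $\xi$.

\smallskip \noindent
The first proposition has two close relatives. M.~Frank and E.~Kirchberg show
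that a minimal projection of $B^{**}$ splits into at most $[K]$ projections of
$A^{**}$, \cite[proof of Prop.~1.3]{FK}. We count in the opposite direction,
starting from $A$. A bound by the index in this direction appears in
M.~Izumi's study of inclusions of simple C*-algebras \cite[Lemma 5.2]{Iz},
where Theorem \ref{main} is already available. What matters for us is that the
bound follows directly from (\ref{pp}).

\begin{proposition} \label{count}
  Let $K \cdot E - \id_A$ be positive, and let $A$ act irreducibly on $H$.
  Then $H$ is an orthogonal sum of subspaces $\overline{B\eta_k}$ with unit
  vectors $\eta_k \in \overline{B\eta_k}$, and every such decomposition has at
  most $[K]$ summands.
\end{proposition}

\noindent
{\it Proof:}
If $B\xi = 0$, then $A\xi = 0$ by (\ref{pp}), so $\xi = 0$. Thus $B$ acts
non-degenerately, and a decomposition exists by (b). Take any $m$ of its
vectors $\eta_1, \dots, \eta_m$. We have to show that $m \leq K$. With a
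primitive $m$-th root of unity $\omega$ set
\[
  \xi_j = \frac{1}{\sqrt{m}} \sum_{k=1}^m \omega^{jk} \eta_k \, ,
  \qquad j = 1, \dots, m \, .
\]
These vectors are orthonormal, and
$(b\xi_j,\xi_j) = \frac{1}{m} \sum_k (b\eta_k,\eta_k)$ for $b \in B$. Hence
the positive functional $\psi(a) = (E(a)\xi_j,\xi_j)$ on $A$ does not depend
on $j$. Let $\Omega \in H_\psi$ be its GNS vector, so that $\|\Omega\| \leq 1$.

\noindent
Now (\ref{pp}) reads $\|a\xi_j\|^2 \leq K \|a\Omega\|^2$. So
$a\Omega \mapsto a\xi_j$ extends to an operator $T_j : H_\psi \to H$ with
$\|T_j\|^2 \leq K$ which intertwines the actions of $A$. We have
$T_j\Omega = \xi_j$, since $A$ annihilates the difference. By Schur's lemma
each $T_iT_j^*$ is a scalar, whence
$(T_j^*\xi_j, T_i^*\xi_i) = (T_iT_j^*\xi_j,\xi_i) = 0$ for $i \neq j$.
Consequently,
\[
  m = \sum_j (T_j\Omega,\xi_j)
    = \Big( \Omega, \sum_j T_j^*\xi_j \Big)
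    \leq \Big( \sum_j \|T_j^*\xi_j\|^2 \Big)^{1/2}
    \leq \sqrt{mK} \, ,
\]
and $m \leq K$.
$\: \bullet$

\medskip \noindent
Next we use the bimodule property to replace arbitrary vectors by the cyclic
ones. This device is familiar from R.~R.~Smith's theorem on the automatic
complete boundedness of module maps, \cite[Th.~2.1]{Sm}.

\begin{proposition} \label{cp}
  If $K \cdot E - \id_A$ is positive and $L \geq K[K]$, then
  $L \cdot E - \id_A$ is completely positive.
\end{proposition}

\noindent
{\it Proof:}
Every positive element of ${\rm M}_n(A)$ is a sum of matrices of the form
$(a_i^*a_j)_{i,j}$. By (d) it is therefore enough to prove
\begin{equation} \label{goal}
  \Big\| \sum_i a_i\zeta_i \Big\|^2 \leq
  L \sum_{i,j} (E(a_i^*a_j)\zeta_j,\zeta_i)
\end{equation}
whenever $A$ acts irreducibly on $H$, $a_1,\dots,a_n \in A$ and
$\zeta_1,\dots,\zeta_n \in H$. By Proposition \ref{count},
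$H = \overline{B\eta_1} \oplus \dots \oplus \overline{B\eta_m}$ with
$m \leq [K]$. By continuity we may assume that
$\zeta_i = \sum_k b_{ik}\eta_k$ with $b_{ik} \in B$. Put
$x_k = \sum_i a_ib_{ik}$. Then $\sum_i a_i\zeta_i = \sum_k x_k\eta_k$, and
\[
  \sum_{i,j} (E(a_i^*a_j)\zeta_j,\zeta_i)
  = \sum_{k,l} (E(x_k^*x_l)\eta_l,\eta_k)
  = \sum_k (E(x_k^*x_k)\eta_k,\eta_k) \, ,
\]
because $B\eta_l \perp \eta_k$ for $l \neq k$. The Cauchy--Schwarz inequality
and (\ref{pp}) give
\begin{equation} \label{cs}
  \Big\| \sum_k x_k\eta_k \Big\|^2 \leq m \sum_k \|x_k\eta_k\|^2
  \leq mK \sum_k (E(x_k^*x_k)\eta_k,\eta_k) \, .
\end{equation}
Since $mK \leq L$, this proves (\ref{goal}).
$\: \bullet$

\medskip \noindent
The positive cone of $A$ is closed, so we may take $K = K(E)$ and obtain
$L(E) \leq K(E)[K(E)]$. A standard example settles the last assertion of
Theorem \ref{main}, cf.~\cite[Exemples 3.7]{BDH} and \cite[\S 1]{FK}.

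\begin{example} \label{ex} {\rm
  Let $A = {\rm M}_n(\mathbb{C})$ with matrix units $e_{kl}$, let
  $B = \mathbb{C}1$, and let $E(a) = (\sum_k \lambda_k a_{kk})1$, where
  $0 < \lambda_1 \leq \dots \leq \lambda_n$ and $\sum_k \lambda_k = 1$. For
  $a \geq 0$ we have $a \leq {\rm Tr}(a)1 \leq \lambda_1^{-1}E(a)$, and
  $a = e_{11}$ shows that $K(E) = \lambda_1^{-1}$. The element
  \[
    X = \sum_{k,l} (\lambda_k\lambda_l)^{-1/2} \, e_{kl} \otimes e_{kl}
  \]
  is positive of rank one, and $(\id \otimes E)(X) = 1$. Hence
  $L(E) \geq \|X\| = \sum_k \lambda_k^{-1}$. If all $\lambda_k$ equal $1/n$,
  then $K(E) = n$ and, in view of Proposition \ref{cp}, $L(E) = n^2$. }
\end{example}

\noindent
This completes the proof of Theorem \ref{main}.


\section{Further results}

\noindent
By Example \ref{ex} the constant $K[K]$ is optimal for integral $K$. For all
other $K$ a weighted form of (\ref{cs}) improves it. We are not aware of an
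earlier statement of the following bound. For $[K] = 2$ the expectations which
attain it were already considered in \cite[\S 1]{FK}.

\begin{proposition} \label{sharp}
  Let $K \cdot E - \id_A$ be positive and $r = [K]$. Then
  \[
    L(E) \leq (r-1)K + \frac{K}{K-r+1} \, .
  \]
  For every $K \geq 2$ equality holds for some $E$ with $K(E) = K$.
\end{proposition}

\noindent
{\it Proof:}
We verify (\ref{goal}) with this constant. Decompose $H$ as in Proposition
\ref{count} with the least possible number $m$ of summands. If $m \leq r-1$,
then (\ref{cs}) suffices, so let $m = r$. Each summand is irreducible under
$B$, for otherwise there would be a decomposition with $r+1$ summands. Any two
summands are equivalent, since $m$ is minimal and the sum of two inequivalent
irreducible representations is cyclic. We can therefore choose the $\eta_k$ so
that they all define the same pure state $\varphi$ of $B$. On their linear span
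$W$ we then have
\[
  (b\xi,\zeta) = \varphi(b) \, (\xi,\zeta) \, , \qquad
  b \in B, \;\; \xi,\zeta \in W \, .
\]
Hence any orthonormal basis of $W$ can take the place of
$\eta_1,\dots,\eta_r$.

\smallskip \noindent
Let $\Omega$ be the GNS vector of the state $\varphi \circ E$. As in
Proposition \ref{count}, each $\xi \in W$ determines an intertwiner $T_\xi$
with $T_\xi\Omega = \xi$ and $\|T_\xi\|^2 \leq K\|\xi\|^2$, depending linearly
on $\xi$. The scalars $T_\xi T_\zeta^*$ define a positive definite hermitian
form on $W$. Choose the orthonormal basis $\eta_1,\dots,\eta_r$ to diagonalize
it. For $T_k = T_{\eta_k}$ this means $T_kT_l^* = \delta_{kl} \, c_k 1$ with
$0 < c_k \leq K$. As $x_k\eta_k = T_kx_k\Omega$ and $\|T_k\|^2 = c_k$, we obtain
\[
  \Big\| \sum_k x_k\eta_k \Big\|^2
  \leq \Big( \sum_k c_k^{1/2} \|x_k\Omega\| \Big)^2
  \leq \Big( \sum_k c_k \Big) \sum_k (E(x_k^*x_k)\eta_k,\eta_k) \, .
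\]
So (\ref{goal}) holds on $H$ with $L = \sum_k c_k$.

\smallskip \noindent
To estimate this sum consider the projection
$P = 1 - \sum_k c_k^{-1} T_k^*T_k$, which commutes with $A$, and the number
\[
  t = \|P\Omega\|^2 = 1 - \sum_k c_k^{-1} \leq 1 - r/K \, .
\]
The positive functional $b \mapsto (bP\Omega,P\Omega)$ on $B$ has norm at most
$t$ and is dominated by the pure state $\varphi$. Thus it equals $s\varphi$ for
some $s \leq t$. Applied to $P\Omega$, inequality (\ref{pp}) now gives
$\|Pa\Omega\|^2 \leq Kt \, \|a\Omega\|^2$ for all $a \in A$. Hence
$\|P\|^2 \leq Kt \leq K - r < 1$, so $P = 0$ and $t = 0$. The point
$(c_1^{-1},\dots,c_r^{-1})$ therefore lies in the simplex given by
$t_k \geq 1/K$ and $\sum_k t_k = 1$. The convex function $\sum_k t_k^{-1}$ takes
its maximum at a vertex, where $r-1$ coordinates equal $1/K$ and the remaining
one equals $(K-r+1)/K$. This is the asserted bound.

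\smallskip \noindent
For $K \geq 2$, use the coordinates of such a vertex as the weights $\lambda_k$
in Example \ref{ex}. Then $K(E) = K$, and the bound is attained.
$\: \bullet$


\end{document}
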